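\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\backslash}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Counting ideals and arithmetic simplicial complexes]
{Counting ideals and finite arithmetic simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

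\begin{abstract}
We give a short proof of Papikian's theorem on the quotient of the
Bruhat-Tits building of $\PGL(n)$ by the units of a maximal order in
a division algebra of prime degree over $\F_q(T)$. The
Euler-Poincar\'e characteristic is obtained by counting one finite
set in two ways and taking a $p$-adic limit. No measure or volume
formula is used.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove the main theorem of Papikian's paper
\cite{Pap} by an elementary count.

Put $A=\F_q[T]$, $F=\F_q(T)$ and $K=\F_q((1/T))$. Consider a central
division $F$-algebra $D$ of dimension $n^2$ with $D\otimes_FK\cong
\M_n(K)$, and a maximal $A$-order $\La\subset D$. The unit group
$\G=\La^\times$ acts on the Bruhat-Tits building $\cB$ of $\PGL_n(K)$
with finite quotient. For prime $n$, \cite[Thm.~3.13]{Pap} lists the
stabilizers $\G_s$ of the simplices, counts the orbits with
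non-central stabilizer, and evaluates $\chi(\G\bs\cB)$. This is
Theorem \ref{thmMain} below.

In \cite{Pap} the Euler-Poincar\'e characteristic is expressed as a
volume, by passing to a torsion-free subgroup and applying Serre's
theory of Euler-Poincar\'e measures \cite{Serre}. The volume is then
quoted from \cite{PapCrelle}. The stabilizers are treated with the
Bruhat-Tits fixed point theorem, Eichler's formula for optimal
embeddings, and the Latimer-MacDuffee theorem. Related counts of
automorphic representations, for every $n$, were later made by Deligne
and Flicker \cite{DF} with the trace formula.

We use none of these results. To a simplex $s$ and an integer $N$ we
attach a finite $\F_q$-subspace $H_N(s)$ of $\La$, and we show that
\begin{equation}\label{eqKey}
\sum_{s\in\G\bs\cB}(-1)^{\dim s}\,\frac{\#H_N(s)-1}{\#\G_s}
=\#\{\text{right ideals in $\La$ of degree}\leq N+n\}.
\end{equation}
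Now let $N\to\infty$. Since $\#H_N(s)$ is a growing power of $q$, it
tends to $0$ in $\Q_p$, where $p$ is the characteristic of $F$. Thus
the left side tends to $-\sum(-1)^{\dim s}/\#\G_s$, while the limit of
the right side is read off from an Euler product. The stabilizers are
found by linear algebra. The only results we quote, apart from basic
algebra, are the textbook facts listed at the start of \S\ref{Sec3},
on which \cite{Pap} also relies.

Several ingredients have earlier sources. The closest is Wei and Yu's
proof \cite[\S6]{WY} of the mass formula of Denert and Van Geel
\cite{DvG}. It shows that the mass is minus a value of the ideal zeta
function when $D\otimes_FK$ is a division algebra, in which case the
unit groups are finite and the building is a point. Counting
submodules to find a mass is classical, cf. \cite{GL}, and Lemma
\ref{lemZeta} is Hey's formula. Lemma \ref{lemSign} is in the spirit
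of Quillen's contraction of $\cB$ by operations on lattices, cf.
\cite{Grayson}. The proof of Proposition \ref{propConj} is Eichler's
local-global method \cite[Ch.~III, \S5]{Vigneras}, carried out
directly for a constant field extension. The contribution of this note
is the identity (\ref{eqKey}) and its $p$-adic evaluation, which
replace both the Euler-Poincar\'e measure and the volume formula.

\subsection*{Notation}

For a place $x$ of $F$, we write $F_x$ for the completion, $\cO_x$ for
its valuation ring, $\ord_x$ for the normalized valuation, and
$q_x=q^{\deg(x)}$ for the order of the residue field. At the place
$\infty$ we have $K=F_\infty$, and we put $\pi=1/T$,
$\cO=\F_q[[\pi]]$, $\ord=\ord_\infty$. As in \cite{Pap},
$$
[m]_z=(z-1)(z^2-1)\cdots(z^m-1).
$$

\section{Lattices and the Bruhat-Tits building}

\subsection{The building}

A \textit{lattice} in $K^n$ is a module $L=g\cO^n$ with $g\in
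\GL_n(K)$. Put $d(L)=\ord(\det g)$ and $[L]=\{\pi^jL\ |\ j\in\Z\}$. If
$L'\subset L$, then $\dim_{\F_q}L/L'=d(L')-d(L)$.

We identify a simplex of $\cB$ with the set of all lattices
representing its vertices. Thus a \textit{simplex} is a non-empty set
$s$ of lattices which is totally ordered by inclusion and satisfies
$\pi s=s$. It has the form $[L_0]\cup\dots\cup[L_i]$, where $i=\dim s$
and
\begin{equation}\label{eqChain}
L_0\supsetneq L_1\supsetneq\dots\supsetneq L_i\supsetneq
L_{i+1}=\pi L_0.
\end{equation}

\begin{defn}
For a lattice $P$ and $N\in\Z$, let $X_N(P)$ be the set of simplices
$s$ such that every $L\in s$ with $d(L)>N$ is contained in $P$.
\end{defn}

\begin{lem}\label{lemSign}
The set $X_N(P)$ is finite, and
$$
\sum_{s\in X_N(P)}(-1)^{\dim s}=
\begin{cases}
1, & \text{if } d(P)\leq N+n;\\
0, & \text{otherwise.}
\end{cases}
$$
\end{lem}

\begin{proof}
For a simplex $s$, let $L=L(s)$ be its smallest member not contained
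in $P$. Then $s\in X_N(P)$ if and only if $d(L)\leq N$. In that case
$\pi L$ is a sublattice of $P$ of bounded index. A lattice belongs to
only finitely many simplices, so $X_N(P)$ is finite.

Put $Q=L\cap P$. Then $\pi L\subset Q\subsetneq L$, and $Q$ contains
every member of $s$ smaller than $L$. Hence $s\cup[Q]$ is a simplex.

Suppose $Q\neq\pi L$, so that $[Q]\neq[L]$. Form $s'$ by removing the
vertex $[Q]$ from $s$ if it is present, and adding it otherwise. Then
$L(s')=L$. Therefore $s\mapsto s'$ is an involution on the simplices
of $X_N(P)$ with $Q\neq\pi L$. It changes the dimension by one, so
these simplices contribute $0$.

Suppose $Q=\pi L$. Then $P\cap\pi^{-1}Q=Q$, so the finite $\cO$-module
$P/Q$ has no $\pi$-torsion, and $P=Q=\pi L$. No member of $s$ lies
strictly between $Q$ and $L$, so $s=[P]$. Conversely, the vertex $[P]$
has $L=\pi^{-1}P$ and $Q=\pi L$. It lies in $X_N(P)$ exactly when
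$d(P)-n\leq N$.
\end{proof}

\subsection{Sublattices}

We recall a standard count.

\begin{lem}\label{lemHermite}
For every place $x$, summing over the sublattices $L$ of $\cO_x^n$
gives
$$
\sum_{L}t^{\,\mathrm{length}(\cO_x^n/L)}
=\prod_{i=0}^{n-1}(1-q_x^it)^{-1}.
$$
\end{lem}

\begin{proof}
Fix a uniformizer $\varpi$ and representatives for $\cO_x$ modulo each
power of $\varpi$. Each $L$ is spanned by the columns of a unique upper
triangular matrix with diagonal $\varpi^{e_1},\dots,\varpi^{e_n}$ in
which the last $n-j$ entries of row $j$ are representatives modulo
$\varpi^{e_j}$. The length of $\cO_x^n/L$ is $\sum e_j$, so the sum is
$\prod_{j=1}^n\sum_{e\geq0}(q_x^{n-j}t)^e$.
\end{proof}

\section{Quotients by unit groups}\label{Sec3}

From now on $n$ is prime. Let $R$ be the set of places where $D$
ramifies. It is finite and non-empty, it does not contain $\infty$, and
$\#R$ is even if $n=2$; see \cite[\S32]{Reiner}. Put $\wp(R,n)=0$ if
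$n$ divides $\deg(x)$ for some $x\in R$, and $\wp(R,n)=1$ otherwise.

Write $\Nr$ for the reduced norm. An \textit{ideal} will mean a
non-zero finitely generated right $\La$-submodule of $D$. For
$x\neq\infty$, a subscript $x$ denotes completion, and a \textit{local
ideal} is a finitely generated right $\La_x$-submodule of $D_x$ which
spans $D_x$. We use the following facts.

\begin{enumerate}
\item[(a)] The map $I\mapsto(I_x)_{x\neq\infty}$ identifies the ideals
with the families of local ideals such that $I_x=\La_x$ for almost all
$x$, and inclusions can be tested locally \cite[\S\S4--5]{Reiner}.

\item[(b)] If $x\notin R$, then $\La_x\cong\M_n(\cO_x)$, and the local
ideals correspond to the lattices in $F_x^n$ by
$g\La_x\leftrightarrow g\cO_x^n$. If $x\in R$, then $D_x$ is a division
algebra, $\nu_x=\ord_x\circ\Nr$ is a valuation on it with value group
$\Z$, and $\La_x$ is the valuation ring. Its residue ring is a finite
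field, and the local ideals are the sets $\{\nu_x\geq j\}$, $j\in\Z$
\cite[\S\S11--14, 17]{Reiner}.

\item[(c)] Every ideal has the form $g\La$ with $g\in D^\times$. This
is Eichler's theorem \cite[(34.9), (35.14)]{Reiner}, which applies
since $\infty\notin R$ and $A$ is a principal ideal domain.

\item[(d)] A field $E$ of degree $n$ over $F$ embeds in $D$ if and only
if $E\otimes_FF_x$ is a field for all $x\in R$. Any two $F$-embeddings
are $D^\times$-conjugate, and the image of each is its own centralizer
\cite[\S\S7, 28, 32]{Reiner}.

\item[(e)] $\G$ has finitely many orbits on the simplices of $\cB$, by
the compactness theorem for division algebras
\cite[Ch.~IV, \S3]{Weil}.
\end{enumerate}

Sums over $s\in\G\bs\cB$ run over representatives of these orbits. By
definition, $\chi(\G\bs\cB)=\sum_{s\in\G\bs\cB}(-1)^{\dim s}$.

We regard $\La$ as a subring of $\M_n(K)$. It is discrete, because $A$
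is discrete in $K$. The \textit{degree} of an ideal $a\La$ is
\begin{equation}\label{eqDeg}
\deg(a\La):=\sum_{x\neq\infty}\deg(x)\,\ord_x(\Nr(a))
=-\ord(\det a)=d(a^{-1}\cO^n).
\end{equation}
Elements of $\G$ have determinant in $A^\times=\F_q^\times$, so they
preserve $d$.

We begin with the stabilizers. For a simplex $s$, put
$$
k_s=\{a\in\La\ |\ aL\subset L\text{ for all }L\in s\}.
$$

\begin{lem}\label{lemStab}\hfill
\begin{enumerate}
\item $k_s$ is a finite field and $\G_s=k_s^\times$. Either
$k_s=\F_q$, or $s$ is a vertex and $k_s\cong\F_{q^n}$.
\item Each $\F_q$-subalgebra $k\cong\F_{q^n}$ of $\La$ equals $k_v$
for exactly one vertex $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $k_s$ is the intersection of $\La$ with a compact set, so
it is finite. It has no zero divisors, so it is a field by Wedderburn's
theorem. The members of $s$ have distinct values of $d$. Hence $\G_s$
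fixes each of them, and $\G_s=k_s^\times$. The quotients $L_j/L_{j+1}$
in (\ref{eqChain}) are $k_s$-vector spaces. Thus $[k_s:\F_q]$ divides
each of $\dim s+1$ positive integers whose sum is the prime $n$, and
the claim follows.

(2) The space $K^n$ is a line over the field
$k\otimes_{\F_q}K=k((\pi))$. The $k$-stable lattices are the
$k[[\pi]]$-lattices in this line, and these form a single class $v$. So
$v$ is the only vertex with $k\subset k_v$, and equality holds by (1).
\end{proof}

\begin{prop}\label{propConj}
The $\F_q$-subalgebras of $\La$ isomorphic to $\F_{q^n}$ fall into
$\wp(R,n)n^{\#R-1}$ conjugacy classes under $\G$.
\end{prop}

\begin{proof}
Put $k=\F_{q^n}$, $B=k[T]$ and $E=k(T)$. The algebra
$E_x=k\otimes_{\F_q}F_x$ is a field exactly when $n\nmid\deg(x)$. By
(d), $k$ embeds in $D$ if and only if $\wp(R,n)=1$. Assume this, and
fix $E\subset D$.

By (d), the $\F_q$-embeddings $k\to D$ are the maps $z\mapsto g^{-1}zg$
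with $g\in E^\times\bs D^\times$. Such a map has image in $\La$ exactly
when the ideal $I=g\La$ is \textit{stable}, meaning $kI\subset I$. By
(c), the $\G$-conjugacy classes of embeddings $k\to\La$ therefore
correspond to the $E^\times$-orbits of stable ideals.

We first count the orbits locally, using (b). Let $x\notin R$. Then
$F_x^n$ is a faithful module over $E_x$, a product of fields of total
dimension $n$, so it is free of rank one. The stable local ideals
correspond to the $B_x$-lattices in it. As $B_x$ is a product of
discrete valuation rings, these form one $E_x^\times$-orbit. Now let
$x\in R$. Every local ideal $\{\nu_x\geq j\}$ is stable, since $\nu_x$
vanishes on $k^\times$. As $E_x/F_x$ is unramified,
$\nu_x(E_x^\times)=\nu_x(F_x^\times)=n\Z$, so there are $n$ orbits.

Every choice of local orbits occurs: by (a), we may alter the stable
ideal $k\La$ arbitrarily at the places of $R$. If two stable ideals
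$I,I'$ have the same local orbits, write $I'_x=b_xI_x$ with
$b_x\in E_x^\times$ and almost all $b_x=1$. Since $B$ is a principal
ideal domain, some $b\in E^\times$ satisfies $bB_x=b_xB_x$ for all
$x\neq\infty$, and then $I'=bI$. Hence there are $n^{\#R}$ classes of
embeddings.

Each subalgebra is the image of $n$ embeddings. These remain distinct
after reduction to the residue field of $\La_x$ for $x\in R$, because
the reduction is injective on any subfield. That residue field is
commutative, so no two of them are $\G$-conjugate. Dividing by $n$
finishes the proof.
\end{proof}

Next we count ideals. Put $Z(u)=\sum_{I\subset\La}u^{\deg(I)}$, the sum
being over the ideals contained in $\La$.

\begin{lem}\label{lemZeta}
We have
$$
Z(u)=\prod_{i=1}^{n}(1-q^iu)^{-1}
\prod_{x\in R}\prod_{i=1}^{n-1}\left(1-(q^iu)^{\deg(x)}\right).
$$
This series converges in $\Q_p$ at $u=1$, and its sum is
$$
Z(1)=\frac{(-1)^n}{[n]_q}\prod_{x\in R}[n-1]_{q_x}.
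$$
\end{lem}

\begin{proof}
By (a) and (\ref{eqDeg}), $Z(u)$ is a product of local factors. Put
$t=u^{\deg(x)}$. By (b) and Lemma \ref{lemHermite}, the factor at $x$
is $(1-t)^{-1}$ if $x\in R$, and $\prod_{i=0}^{n-1}(1-q_x^it)^{-1}$
otherwise. Unique factorization of monic polynomials gives
$\prod_{x\neq\infty}(1-w^{\deg(x)})^{-1}=(1-qw)^{-1}$. Taking $w=q^iu$
for $0\leq i\leq n-1$ yields the first formula.

All factors in that formula lie in $\Z[[qu]]$, and setting $u=1$ is a
ring homomorphism $\Z[[qu]]\to\Z_p$. This gives the second formula,
since $(n-1)\#R$ is even.
\end{proof}

\begin{prop}\label{propKey}
$$
\sum_{s\in\G\bs\cB}\frac{(-1)^{\dim s}}{\#\G_s}=-Z(1).
$$
\end{prop}

\begin{proof}
For a simplex $s$, put
$$
H_N(s)=\{a\in\La\ |\ aL\subset\cO^n\text{ for all $L\in s$ with }
d(L)>N\}.
$$
This is an $\F_q$-vector space, and it is finite for the same reason
as $k_s$. Since $D$ is a division algebra, every non-zero $a\in\La$ is
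an invertible matrix, and
$$
a\in H_N(s)\iff s\in X_N(a^{-1}\cO^n).
$$
The group $\G$ acts on the pairs $(a,s)$ with $0\neq a\in H_N(s)$ by
$\gamma(a,s)=(a\gamma^{-1},\gamma s)$, and the action on the first
coordinate is free. We count the orbits in two ways, with weight
$(-1)^{\dim s}$.

Above the orbit of a simplex $s$ there are $(\#H_N(s)-1)/\#\G_s$ orbits
of pairs. So there are finitely many orbits by (e), and their total
weight is the left side of (\ref{eqKey}).

By (c), the orbits of the first coordinate correspond to the ideals
$a\La\subset\La$. The orbits of pairs above $a\La$ correspond to the
elements of $X_N(a^{-1}\cO^n)$. By Lemma \ref{lemSign} and
(\ref{eqDeg}), their total weight is $1$ if $\deg(a\La)\leq N+n$, and
$0$ otherwise. This proves (\ref{eqKey}).

For fixed $s$, the spaces $H_N(s)$ increase with $N$ and their union is
the infinite set $\La$. Their orders are powers of $q$, so
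$\#H_N(s)\to0$ in $\Q_p$ as $N\to\infty$. The right side of
(\ref{eqKey}) tends to $Z(1)$ by Lemma \ref{lemZeta}. Passing to the
limit gives the stated equality of rational numbers.
\end{proof}

\begin{thm}[{\cite[Thm.~3.13]{Pap}}]\label{thmMain}
Let $n$ be prime.
\begin{enumerate}
\item Every simplex of $\cB$ of positive dimension has stabilizer
$\F_q^\times$ in $\G$.
\item The stabilizer of a vertex is $\F_q^\times$ or is isomorphic to
$\F_{q^n}^\times$. The vertices of the second kind form
$\wp(R,n)n^{\#R-1}$ orbits under $\G$.
\item
$$
\chi(\G\bs\cB)=\frac{(-1)^{n-1}(q-1)}{[n]_q}\prod_{x\in R}[n-1]_{q_x}
+\wp(R,n)\,n^{\#R-1}\left(1-\frac{q-1}{q^n-1}\right).
$$
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lemStab} gives (1) and the first sentence of (2). It also
shows that $v\mapsto k_v$ is a bijection from the vertices of the
second kind to the subalgebras in Proposition \ref{propConj}. Since
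$k_{\gamma v}=\gamma k_v\gamma^{-1}$, the rest of (2) follows. Finally,
$$
\chi(\G\bs\cB)=(q-1)\sum_{s\in\G\bs\cB}\frac{(-1)^{\dim s}}{\#\G_s}
+\sum_{s\in\G\bs\cB}(-1)^{\dim s}\left(1-\frac{q-1}{\#\G_s}\right).
$$
Proposition \ref{propKey} and Lemma \ref{lemZeta} evaluate the first
sum, and (1) and (2) evaluate the second.
\end{proof}

The same count recovers the application made in \cite{Pap}, without
the $q$-series identity used there.

\begin{thm}[{\cite[Thm.~3.19]{Pap}}]\label{thmTwo}
Let $n$ be prime, and let $R$ consist of two places of degree one. Let
$\theta_i$ be the number of $i$-simplices of $\G\bs\cB$, and $f_i$ the
number of flags of $i$ non-zero proper subspaces of $\F_q^n$. Then
$$
\theta_0=n,\qquad
\theta_i=\frac{n}{i+1}\cdot\frac{q-1}{q^n-1}\,f_i
\quad(1\leq i\leq n-1).
$$
\end{thm}

\begin{proof}
Repeat the count in Proposition \ref{propKey} with vertices only. The
vertices in $X_N(P)$ correspond to the sublattices $L\subset P$ with
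$N<d(L)\leq N+n$. By (\ref{eqDeg}) and Lemmas \ref{lemHermite} and
\ref{lemZeta},
$$
\sum_{v\in\G\bs\Ver(\cB)}\frac{\#H_N(v)-1}{\#\G_v}
=c_{N+1}+\dots+c_{N+n},
$$
where $\Ver(\cB)$ is the set of vertices and
$$
\sum_mc_mu^m=Z(u)\prod_{i=0}^{n-1}(1-q^iu)^{-1}
=\frac{1}{(1-u)(1-q^nu)}.
$$
Here $c_m\to1/(1-q^n)$ in $\Q_p$, so $\sum_v1/\#\G_v=n/(q^n-1)$. By
Theorem \ref{thmMain}, there are $n$ orbits with $\#\G_v=q^n-1$. They
account for the whole sum, so there are no others.

For $i\geq1$, the group $\G_v/\F_q^\times$ acts freely on the $f_i$
simplices of dimension $i$ through $v$. Counting the $\G$-orbits of
pairs consisting of an $i$-simplex and one of its vertices gives
$(i+1)\theta_i=nf_i(q-1)/(q^n-1)$.
\end{proof}

\begin{example}
Take $n=2$ in Theorem \ref{thmTwo}. The quotient is a single edge,
$Z(u)=(1-qu)/(1-q^2u)$, and Proposition \ref{propKey} reads
$$
\frac{2}{q^2-1}-\frac{1}{q-1}=-\frac{1}{q+1}.
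$$
\end{example}

\end{document}
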